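\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{{\R^d}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\mathrm{Re\,}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\allowdisplaybreaks[3]

\title{A direct construction of the holomorphic semigroup for
birth-and-death dynamics in~continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

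\begin{document}

\maketitle

\begin{abstract}
Finkelshtein, Kondratiev and Kutoviy proved that a spatial
birth-and-death generator with a dominating death rate defines a
holomorphic semigroup on a weighted $L^1$ space of quasi-observables.
We prove this by iterating one integral equation in complex time,
without resolvents and without any generation or perturbation theorem.
The iteration gives the optimal sector of holomorphy. It also yields
the evolution of correlation functions and the convergence of the
Vlasov-type scaling.
\end{abstract}

\section{Introduction}

A birth-and-death dynamics in continuum changes a locally finite set
$\ga\subset\X$ one point at a time. A point $x\in\ga$ is removed at
rate $d(x,\ga\setminus x)\geq0$, and a point is added at $x\in\X$ at
rate $b(x,\ga)\geq0$. (We do not distinguish $x$ from $\{x\}$.) The
formal generator is
\begin{align*}
(LF)(\ga)={}&\sum_{x\in\ga}d(x,\ga\setminus x)
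\bigl[F(\ga\setminus x)-F(\ga)\bigr]\\
&+\int_\X b(x,\ga)\bigl[F(\ga\cup x)-F(\ga)\bigr]\,dx .
\end{align*}
Such processes were studied by C.~Preston \cite{Pre1975}, by R.~Holley
and D.~Stroock \cite{HS1978}, and by N.~Garcia and T.~Kurtz
\cite{GK2006}. For infinite systems one often works with the
correlation functions of the state rather than with the process. They
obey a hierarchy $\partial_tk_t=\hat L^*k_t$, which is dual to an
equation $\partial_tG_t=\hat LG_t$ for functions of finite
configurations, called quasi-observables; see \cite{FKO2009}.

The main theorem of D.~Finkelshtein, Yu.~Kondratiev and O.~Kutoviy
\cite[Theorem~3.2]{FKK2012} states that $\hat L$ generates a
holomorphic semigroup on a weighted $L^1$ space if the death rate
dominates. The domination is expressed by an inequality
$a_1+a_2/C<3/2$, recalled in Remark~\ref{rem-FKK} below. They write
$\hat L=-D+B$, where $D$ is multiplication by the total death rate.
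They then prove sectorial resolvent estimates for $-D$, bound $B$
relative to $D$, and appeal to the proof of the perturbation theorem
\cite[Theorem~III.2.10]{EN2000}. That proof rests in turn on the
generation theorem for sectorial operators.

M.~Friesen and O.~Kutoviy \cite[Theorem~3.1]{FK2016} replaced $3/2$ by
the optimal constant $2$ and obtained contractivity for real times; see
also \cite{Fri2017}. Theirs is the shortest earlier proof known to us.
It dominates $B$ by a positive operator, builds an auxiliary positive
semigroup by a theorem of H.~Thieme and J.~Voigt \cite{TV2006}, and
returns to $\hat L$ by two theorems of W.~Arendt and A.~Rhandi
\cite{AR1991}.

Here we prove the theorem, with the constant $2$, from the definition
of a holomorphic semigroup. We solve the equation
\[
\hat T(t)=e^{-tD}+\int_0^t\hat T(t-s)Be^{-sD}\,ds
\]
by iteration for complex $t$. The iterates are holomorphic contractions
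and converge geometrically. For $t>0$ their limit satisfies
\[
\|\hat T(t)G-e^{-tD}G\|\leq\theta\,\|G-e^{-tD}G\|,\qquad\theta<1,
\]
and this inequality gives both the strong continuity and the exact
domain of the generator. Only integration theory and the basic
properties of holomorphic functions are used.

Several ingredients are old. The splitting of $\hat L$ and the relative
bound \eqref{rel}, which we reprove, come from \cite{FKK2012}. For real
$t$, the integral equation has the form of W.~Feller's backward
equation for jump processes \cite{Fel1940}. Solving it by iteration is
the method of I.~Miyadera \cite{Miy1966} and J.~Voigt \cite{Voi1977},
see also \cite[Section~III.3]{EN2000}, and deducing the semigroup law
from uniqueness is a standard device. That a relative bound in $L^1$
yields an estimate integrated in time is the idea of Voigt's proof
\cite{Voi1989} of a theorem of W.~Desch. What we add is to run the
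iteration in a complex sector and to read the domain off the inequality
above. This is what makes the resolvent and positivity arguments
unnecessary.

Section~\ref{sect-prelim} fixes the notation. The main theorem is
proved in Subsection~\ref{subsect-qo}. The rest of the paper derives
the other two theorems of \cite{FKK2012} from the same iteration:
Subsection~\ref{subsect-cf} treats correlation functions, and
Section~\ref{sect-scal} treats the Vlasov-type scaling, where one
hypothesis of \cite{FKK2012} can be dropped.

\section{Basic facts and notation}\label{sect-prelim}

Let $\Ga_0$ be the space of finite subsets of $\X$, and let $|\eta|$ be
the number of points of $\eta\in\Ga_0$. The Lebesgue--Poisson measure
$\la$ is determined by
\[
\int_{\Ga_0}G\,d\la=G(\emptyset)+\sum_{n=1}^\infty\frac1{n!}
\int_{(\X)^n}G(\{x_1,\dots,x_n\})\,dx_1\dots dx_n .
\]
In particular, $\emptyset$ is an atom of mass one. For measurable
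$H,h\geq0$ one has the well-known identities
\begin{align}
\int_{\Ga_0}\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,d\la(\eta)
&=\int_{\Ga_0}\int_{\Ga_0}H(\xi,\eta)\,d\la(\eta)\,d\la(\xi),
\label{M1}\\
\int_{\Ga_0}\sum_{x\in\xi}h(x,\xi)\,d\la(\xi)
&=\int_{\Ga_0}\int_\X h(x,\xi\cup x)\,dx\,d\la(\xi).\label{M2}
\end{align}
The first follows from Tonelli's theorem and
$\frac1{(m+n)!}\binom{m+n}{m}=\frac1{m!\,n!}$. The second is the case
in which $H$ vanishes unless its first argument is a single point.

For $C>0$, the space of quasi-observables is the complex Banach space
\[
\LL_C:=L^1\bigl(\Ga_0,C^{|\eta|}d\la(\eta)\bigr),
\]
with norm $\|\cdot\|_C$. Integrals of $\LL_C$-valued functions are
Bochner integrals. For a function $F$ on $\Ga_0$ put
\[
(K_0^{-1}F)(\eta):=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi).
\]

Let $\Sigma=\{t\neq0\mid|\arg t|<\omega\}$ with $0<\omega<\pi/2$. A
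family of contractions $T(t)$, $t\in\Sigma$, is \emph{holomorphic} if
$t\mapsto T(t)G$ is holomorphic for every $G$. By Cauchy's estimates
this is the same as holomorphy in the operator norm. Such a family is a
\emph{holomorphic semigroup} if $T(r+t)=T(r)T(t)$ for $r,t\in\Sigma$
and $T(t)G\to G$ as $t\to0$ in $\Sigma$. Its \emph{generator} is
$G\mapsto\lim_{t\downarrow0}t^{-1}(T(t)G-G)$, defined wherever the
limit exists.

\section{Non-equilibrium evolutions}

The rates are assumed to be measurable. As in \cite{FKK2012},
$d(x,\eta)$ for all $x$, and $b(x,\eta)$ for a.a.\ $x$, are finite
whenever $x\notin\eta\in\Ga_0$. For $x\in\xi\in\Ga_0$ we introduce the
kernels
\begin{equation}\label{kernels}
d_{x,\xi}:=K_0^{-1}d\bigl(x,\cdot\cup(\xi\setminus x)\bigr),\qquad
b_{x,\xi}:=K_0^{-1}b\bigl(x,\cdot\cup(\xi\setminus x)\bigr),
\end{equation}
which are functions on $\Ga_0$ defined $\la$-a.e. The operator studied
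in \cite{FKK2012}, which represents $L$ on quasi-observables, is
\begin{align}
(\hat LG)(\eta):={}&-\sum_{\xi\subset\eta}G(\xi)\sum_{x\in\xi}
d_{x,\xi}(\eta\setminus\xi)\notag\\
&+\sum_{\xi\subset\eta}\int_\X G(\xi\cup x)\,
b_{x,\xi\cup x}(\eta\setminus\xi)\,dx.\label{Lhat}
\end{align}
The total death rate and the domain of $\hat L$ are
\begin{equation}\label{dom}
D(\xi):=\sum_{x\in\xi}d_{x,\xi}(\emptyset),\qquad
\D:=\{G\in\LL_C\mid DG\in\LL_C\}.
\end{equation}
Since $d_{x,\xi}(\emptyset)=d(x,\xi\setminus x)$, we have
$0\leq D<\infty$.

\subsection{Evolution of quasi-observables}\label{subsect-qo}

\begin{theorem}\label{main}
Let $C>0$ and $\theta\in(0,1)$. Assume that, for $\la$-a.a.\
$\xi\in\Ga_0$,
\begin{equation}\label{cond}
\sum_{x\in\xi}\Bigl(\|d_{x,\xi}\|_C+\frac1C\|b_{x,\xi}\|_C\Bigr)
\leq(1+\theta)D(\xi).
\end{equation}
Then $(\hat L,\D)$ generates a holomorphic semigroup $\hat T(t)$ of
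contractions on $\LL_C$ in the sector
$\Sigma:=\{t\neq0\mid|\arg t|<\arccos\theta\}$.
\end{theorem}

\begin{remark}\label{rem-FKK}
The hypotheses of \cite[Theorem~3.2]{FKK2012} are that $C>1$ and
\begin{equation}\label{FKK}
\sum_{x\in\xi}\|d_{x,\xi}\|_C\leq a_1D(\xi),\qquad
\sum_{x\in\xi}\|b_{x,\xi}\|_C\leq a_2D(\xi),
\end{equation}
with $a_1\geq1$, $a_2>0$ and $a_1+a_2/C<3/2$. They give \eqref{cond}
with $\theta=a_1+a_2/C-1\in(0,\frac12)$, so Theorem~\ref{main} contains
that result. Condition \eqref{cond} is the one-component form of the
condition in \cite{FK2016}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d^\circ_{x,\xi}$ be $d_{x,\xi}$ with its value at $\emptyset$
replaced by $0$. Then $\hat L=-D+B$, where $B$ is given by \eqref{Lhat}
with $d^\circ$ in place of $d$. For $\tau:=\Re t>0$ put
$q(t):=\theta|t|/\tau$. The function $q$ is constant on rays from the
origin, and $\Sigma=\{q<1\}$.

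\begin{lemma}\label{lem-est}
The operator $B$ maps $\D$ into $\LL_C$, and
\begin{align}
\|BG\|_C&\leq\theta\|DG\|_C, && G\in\D,\label{rel}\\
\int_0^1\|tBe^{-stD}G\|_C\,ds&\leq q(t)\,\|(1-e^{-\tau D})G\|_C,
&& G\in\LL_C,\ t\in\Sigma.\label{int}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-est}]
Take absolute values inside the sums and the integral defining $BG$,
and apply \eqref{M1} and then \eqref{M2}:
\begin{align}
\|BG\|_C&\leq\int_{\Ga_0}\Bigl(|G(\xi)|\sum_{x\in\xi}
\|d^\circ_{x,\xi}\|_C+\int_\X|G(\xi\cup x)|\,\|b_{x,\xi\cup x}\|_C\,dx
\Bigr)C^{|\xi|}d\la(\xi)\notag\\
&=\int_{\Ga_0}|G(\xi)|\sum_{x\in\xi}\Bigl(\|d^\circ_{x,\xi}\|_C
+\frac1C\|b_{x,\xi}\|_C\Bigr)C^{|\xi|}d\la(\xi).\label{ker}
\end{align}
Since $\|d^\circ_{x,\xi}\|_C=\|d_{x,\xi}\|_C-d_{x,\xi}(\emptyset)$, the
last sum is at most $\theta D(\xi)$ by \eqref{cond}. Thus $BG$
converges absolutely a.e.\ and \eqref{rel} holds. Now \eqref{int}
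follows from \eqref{rel}, Tonelli's theorem and the pointwise identity
$\int_0^1De^{-s\tau D}ds=(1-e^{-\tau D})/\tau$.
\end{proof}

\begin{lemma}\label{lem-iter}
There is a holomorphic family of contractions $\hat T(t)$,
$t\in\Sigma$, such that
\begin{equation}\label{eq}
\hat T(t)G=e^{-tD}G+\int_0^t\hat T(t-s)Be^{-sD}G\,ds,\qquad G\in\LL_C,
\end{equation}
the integral being taken along the segment from $0$ to $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-iter}]
Put $U_0:=0$ and
\begin{equation}\label{iter}
U_{n+1}(t)G:=e^{-tD}G+\int_0^1U_n\bigl((1-s)t\bigr)\,tBe^{-stD}G\,ds .
\end{equation}
Suppose that $U_n$ is a holomorphic family of contractions on $\Sigma$.
By \eqref{int} and the additivity of the $L^1$ norm,
\[
\|U_{n+1}(t)G\|_C\leq\|e^{-\tau D}G\|_C+\|(1-e^{-\tau D})G\|_C=\|G\|_C .
\]
For every $j$, the function $D^je^{-\tau D}$ is bounded, locally
uniformly in $\tau>0$. Hence $t\mapsto e^{-tD}G$ is holomorphic for the
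norm $\|(1+D)\,\cdot\,\|_C$, and by \eqref{rel} the integrand in
\eqref{iter} is holomorphic in $t$ and continuous in $s\in(0,1)$. For
$|t|\leq R$ and $\tau\geq\delta>0$ its norm is at most
$\theta R\|De^{-s\delta D}G\|_C$, which is integrable in $s$. So
$U_{n+1}$ is again a holomorphic family of contractions.

As $q$ is constant on rays, \eqref{int} gives by induction
\begin{equation}\label{geom}
\|U_{n+1}(t)-U_n(t)\|\leq q(t)^n .
\end{equation}
Therefore $U_n$ converges uniformly on each sector $\{q\leq q_0\}$,
$q_0<1$, and its limit $\hat T$ has the required properties.
\end{proof}

It remains to check that $\hat T$ is a semigroup with generator
$(\hat L,\D)$.

\smallskip\noindent\emph{Continuity at zero.}
By \eqref{eq} and \eqref{int},
\begin{equation}\label{key}
\|\hat T(t)G-e^{-tD}G\|_C\leq q(t)\,\|(1-e^{-\tau D})G\|_C .
\end{equation}
So $\hat T(t)G\to G$ as $t\to0$ in $\Sigma$, by dominated convergence.

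\smallskip\noindent\emph{Semigroup law.}
Let $r,t>0$. Write \eqref{eq} at time $r+t$ and split the integral at
$s=t$. The part over $[t,r+t]$, together with $e^{-(r+t)D}G$, equals
$\hat T(r)e^{-tD}G$, again by \eqref{eq}. Thus
\[
\hat T(r+t)G=\hat T(r)e^{-tD}G+\int_0^t\hat T(r+t-s)Be^{-sD}G\,ds .
\]
Apply $\hat T(r)$ to \eqref{eq} and subtract. The bounded family
$V(t):=\hat T(r+t)-\hat T(r)\hat T(t)$ then satisfies
$V(t)G=\int_0^tV(t-s)Be^{-sD}G\,ds$. By \eqref{int},
$\sup_{t>0}\|V(t)\|\leq\theta\sup_{t>0}\|V(t)\|$, so $V=0$. The
identity theorem, applied in each variable, extends the law to
$r,t\in\Sigma$.

\smallskip\noindent\emph{Generator.}
Let $G\in\D$ and $t\downarrow0$. Then $t^{-1}(e^{-tD}G-G)\to-DG$ by
dominated convergence. Also $Be^{-sD}G\to BG$ as $s\downarrow0$, by
\eqref{rel}, so the integrand in \eqref{eq} tends to $BG$ uniformly in
$s\in(0,t)$. Hence
\[
t^{-1}(\hat T(t)G-G)\to-DG+BG=\hat LG .
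\]
Conversely, for any $G\in\LL_C$ and $t>0$, \eqref{key} and the triangle
inequality give
\[
(1-\theta)\,\|(1-e^{-tD})G\|_C\leq\|\hat T(t)G-G\|_C .
\]
If $G$ is in the domain of the generator, the right side is $O(t)$.
Dividing by $t$ and using Fatou's lemma, we get $\|DG\|_C<\infty$, that
is, $G\in\D$.
\end{proof}

\begin{remark}\label{rem-kernels}
The formulas \eqref{kernels} were not used. Theorem~\ref{main} holds
for the operator defined by \eqref{Lhat} and \eqref{dom} with any
measurable kernels that satisfy $d_{x,\xi}(\emptyset)\geq0$ and
\eqref{cond}.
\end{remark}

\begin{remark}
A reader who prefers to quote a generation theorem can finish directly
after \eqref{rel}. A densely defined operator $A$ generates a bounded
holomorphic semigroup if $z(z-A)^{-1}$ exists and is uniformly bounded
for $\Re z>0$ \cite[Section~3.7]{ABHN}. For such $z$ we have
$|z+D|\geq\max\{|z|,D\}$, whence $\|B(z+D)^{-1}\|\leq\theta$. So
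$z-\hat L=\bigl(1-B(z+D)^{-1}\bigr)(z+D)$ has an inverse of norm at
most $1/((1-\theta)|z|)$. This route leaves the construction of the
semigroup to the quoted theorem. It does not give the contractivity or
the estimates \eqref{geom} and \eqref{key}, which are used below.
\end{remark}

\begin{example}
(Constant rates.) Let $d\equiv1$ and $b\equiv z\in(0,C)$. This model is
used in \cite{FK2016} to show that the constant $2$ is optimal. It also
shows that the sector $\Sigma$ cannot be enlarged. Condition
\eqref{cond} holds with $\theta=z/C$. Let $G_n$ be the indicator of the
$n$-point subsets of $[0,1]^d$, and $G_{-1}:=0$. Then
$\|G_n\|_C=C^n/n!$ and $\hat LG_n=-nG_n+zG_{n-1}$. Solving this
triangular system gives
\[
\hat T(t)G_n=\sum_{j=0}^n
\frac{e^{-jt}\bigl(z(1-e^{-t})\bigr)^{n-j}}{(n-j)!}\,G_j,\qquad
\frac{\|\hat T(t)G_n\|_C}{\|G_n\|_C}
=\bigl(|e^{-t}|+\theta|1-e^{-t}|\bigr)^n .
\]
These formulas would persist under holomorphic continuation to a larger
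sector. For $t=re^{i\varphi}$ the last bracket equals
$1+r(\theta-\cos\varphi)+O(r^2)$. So $\hat T(t)$ could not be bounded
for small $r$ when $\cos\varphi<\theta$.
\end{example}

\subsection{Evolution of correlation functions}\label{subsect-cf}

The pairing $\pair{G}{k}:=\int_{\Ga_0}Gk\,d\la$ identifies the dual of
$\LL_C$ with the space $\K_C$ of functions obeying the Ruelle bound
\[
\|k\|_{\K_C}:=\esssup_{\eta\in\Ga_0}C^{-|\eta|}|k(\eta)|<\infty .
\]
Let $\hat T^*(t)$ and $\hat L^*$ be the adjoints of $\hat T(t)$ and
$(\hat L,\D)$ in $\K_C$. The next statement contains
\cite[Theorem~3.8]{FKK2012}, where $a_1+a_2/(\alpha C)<3/2$ is
required.

\begin{theorem}\label{th-cf}
Assume \eqref{FKK} with $a_1\geq1$, $a_2>0$, and let
$d(x,\xi)\leq A(1+|\xi|)^N\nu^{|\xi|}$ for $x\notin\xi\in\Ga_0$, with
some $A>0$, $N\geq0$, $\nu\geq1$. Let $0<\alpha<1/\nu$ and
$a_1+a_2/(\alpha C)<2$. Then $\K_{\alpha C}\subset\Dom(\hat L^*)$. Both
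$\K_{\alpha C}$ and its closure in $\K_C$ are invariant under
$\hat T^*(t)$, $t>0$, and $\hat T^*$ is strongly continuous on this
closure.
\end{theorem}

\begin{proof}
Since $\alpha\nu<1$, the number
$M:=\sup_\eta\alpha^{|\eta|}D(\eta)$ is finite, and
$\|DG\|_{\alpha C}\leq M\|G\|_C$. Since
$\|\cdot\|_{\alpha C}\leq\|\cdot\|_C$, condition \eqref{cond} holds for
both weights $C$ and $\alpha C$, with $\theta=a_1+a_2/(\alpha C)-1$.
The iterates \eqref{iter} for the two weights agree on
$\LL_C\subset\LL_{\alpha C}$, and hence so do their limits. We may
therefore use the contractivity, \eqref{key} and \eqref{rel} with the
weight $\alpha C$. For $G\in\LL_C$ and $t>0$ this gives
\begin{gather*}
\|\hat T(t)G\|_{\alpha C}\leq\|G\|_{\alpha C},\\
\|\hat T(t)G-G\|_{\alpha C}\leq2\|(1-e^{-tD})G\|_{\alpha C}
\leq2Mt\|G\|_C,\\
\|\hat LG\|_{\alpha C}\leq2M\|G\|_C .
\end{gather*}
Pair these with $k\in\K_{\alpha C}$. As $\LL_C$ is dense in
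$\LL_{\alpha C}$, the first bound yields
$\|\hat T^*(t)k\|_{\K_{\alpha C}}\leq\|k\|_{\K_{\alpha C}}$. The second
yields $\|\hat T^*(t)k-k\|_{\K_C}\leq2Mt\|k\|_{\K_{\alpha C}}$, and the
third yields $k\in\Dom(\hat L^*)$. Invariance and strong continuity
pass to the closure because the $\hat T^*(t)$ are contractions on
$\K_C$.
\end{proof}

\section{Scalings}\label{sect-scal}

In the Vlasov-type scaling of \cite[Section~4]{FKK2012}, the rates are
$d_\eps$ and $\eps^{-1}b_\eps$, $\eps\in(0,1]$, and the operator on
quasi-observables is conjugated by $\eps^{|\eta|}$. The result is the
operator \eqref{Lhat} with the kernels
\begin{align*}
d^\eps_{x,\xi}(\eta)&:=\eps^{-|\eta|}
\bigl(K_0^{-1}d_\eps(x,\cdot\cup(\xi\setminus x))\bigr)(\eta),\\
b^\eps_{x,\xi}(\eta)&:=\eps^{-|\eta|}
\bigl(K_0^{-1}b_\eps(x,\cdot\cup(\xi\setminus x))\bigr)(\eta).
\end{align*}
The limiting operator is \eqref{Lhat} with measurable kernels
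$d^0_{x,\xi}=D^V_x$ and $b^0_{x,\xi}=B^V_x$ that do not depend on
$\xi$. For $\eps\in[0,1]$ we write $D_\eps$, $B_\eps$, $U^\eps_n$ and
$\hat T_\eps$ for the corresponding objects of
Subsection~\ref{subsect-qo}.

\begin{theorem}\label{th-scal}
Let the kernels $d^\eps,b^\eps$, $\eps\in(0,1]$, satisfy \eqref{cond}
with a common $\theta\in(0,1)$. Assume that, for all $\xi\in\Ga_0$ and
a.a.\ $x\in\X$,
\[
d^\eps_{x,\xi\cup x}\to D^V_x,\qquad b^\eps_{x,\xi\cup x}\to B^V_x
\qquad\text{in }\LL_C\text{ as }\eps\to0 .
\]
Then the semigroups $\hat T_\eps$, $\eps\in[0,1]$, exist, and
$\hat T_\eps(t)G\to\hat T_0(t)G$ for every $G\in\LL_C$, uniformly on
bounded time intervals.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~4.4]{FKK2012}. There it is assumed in
addition that $d_\eps(x,\xi)$ is bounded, either above or below, by a
fixed positive multiple of $D^V_x(\emptyset)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-scal}]
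It suffices to let $\eps\to0$ along a sequence. By \eqref{M2}, for
$\la$-a.a.\ $\xi$ and all $x\in\xi$ we have
$d^\eps_{x,\xi}\to d^0_{x,\xi}$ and $b^\eps_{x,\xi}\to b^0_{x,\xi}$ in
$\LL_C$. Since $\emptyset$ is an atom, $D_\eps\to D_0$ a.e. Thus
\eqref{cond} holds for $\eps=0$ too, and all the semigroups exist by
Remark~\ref{rem-kernels}.

Fix $t_0>0$ and $G\in\LL_C$, and put
$f_\eps(s):=B_\eps e^{-sD_\eps}G$. The estimate \eqref{ker} is valid
for arbitrary kernels. Applied to the kernels of
$B_\eps e^{-sD_\eps}-B_0e^{-sD_0}$, it gives
\begin{equation}\label{feps}
\int_0^{t_0}\|f_\eps(s)-f_0(s)\|_C\,ds\leq\|w_\eps G\|_C,
\end{equation}
where
\begin{align*}
w_\eps(\xi):=\int_0^{t_0}\sum_{x\in\xi}\Bigl(
&\bigl\|e^{-sD_\eps(\xi)}(d^\eps_{x,\xi})^\circ
-e^{-sD_0(\xi)}(d^0_{x,\xi})^\circ\bigr\|_C\\
&+\frac1C\bigl\|e^{-sD_\eps(\xi)}b^\eps_{x,\xi}
-e^{-sD_0(\xi)}b^0_{x,\xi}\bigr\|_C\Bigr)ds .
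\end{align*}
For a.a.\ $\xi$ the integrand tends to $0$ uniformly in $s$. By
\eqref{cond} it is at most
$\theta(D_\eps e^{-sD_\eps}+D_0e^{-sD_0})$, so $w_\eps\leq2\theta$.
Hence $\|w_\eps G\|_C\to0$.

By \eqref{geom}, $\|\hat T_\eps(t)-U_n^\eps(t)\|\leq\theta^n/(1-\theta)$
for all $\eps$ and all $t>0$. It is therefore enough to show that, for
every $n$ and $G$,
\[
\Delta_n^\eps(G):=\sup_{0<t\leq t_0}\|U_n^\eps(t)G-U_n^0(t)G\|_C\to0 .
\]
This is trivial for $n=0$. From \eqref{iter} and \eqref{feps},
\[
\Delta^\eps_{n+1}(G)\leq\bigl\|\min\{1,t_0|D_\eps-D_0|\}\,G\bigr\|_C
+\|w_\eps G\|_C+\int_0^{t_0}\Delta_n^\eps\bigl(f_0(s)\bigr)\,ds .
\]
The first two terms tend to $0$. So does the third, by the induction
hypothesis and dominated convergence: its integrand is at most
$2\|f_0(s)\|_C$, which is integrable by \eqref{int}.
\end{proof}

\end{document}
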